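\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{assumD}{Assumption (D)}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ep}{\epsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\HS}{\mathrm{HS}}
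\newcommand{\dd}{\,\mathrm{d}}

\title{\scshape The regularised Dean--Kawasaki model: sharp scaling and loss of positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regularised Dean--Kawasaki model is a damped wave equation with square-root multiplicative noise. It describes the density and the momentum density of $N$ Langevin particles of width $\ep$. Positive solutions are known to exist with high probability under the scaling $N\ep^\theta=1$, originally for $\theta>7$ in one dimension, and later for $\theta>2d$ in dimension $d$.

We prove that $N\ep^d\ge C\log(1/\ep)$ is sufficient in every dimension, with an exponential bound on the probability of failure. In particular, every $\theta>d$ is admissible. The condition is sharp up to the value of $C$: for independent particles and $N\ep^d=c\log(1/\ep)$ with $c$ small, the probability that a positive solution exists tends to zero. Near equilibrium and without potentials, we also show that the solution survives for a time exponential in $N\ep^d$.
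\end{abstract}

\section{Introduction}

In fluctuating hydrodynamics, a large but finite particle system is replaced by a stochastic partial differential equation for a few densities. For Langevin particles, the prototype is the equation of Dean and Kawasaki \cite{Dean,Kawasaki}, which turns out to have only atomic solutions \cite{KLR}. Cornalba, Shardlow and Zimmer \cite{CSZ19,CSZ20,CSZ21} obtained a function-valued model by giving each of $N$ inertial particles a width $\ep$. On the torus $\T^d$, their \emph{regularised Dean--Kawasaki model} reads
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
\partial_t\rho&=-\nabla\cdot j,\\
\partial_t j&=-\gamma j-\nabla\rho-\rho\,(\nabla V+\nabla U*\rho)+\frac{\sigma}{\sqrt N}\sqrt{\rho}\,P_\ep^{1/2}\xi .
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $j$ is the momentum density, $\gamma,\sigma>0$ are constants, and $V$ and $U$ are an external and a pair potential. The noise $\xi$ is an $\mathbb R^d$-valued space-time white noise, and $P_\ep$ is the convolution with a von Mises kernel of width $\ep$.

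Three features make \eqref{eq:model} difficult. Firstly, the noise coefficient is locally Lipschitz only while $\rho$ is positive. Secondly, the wave operator has no maximum principle, and negative densities do appear in simulations \cite{CS23}. Thirdly, the wave group does not smooth, and for $d\ge2$ it is unbounded on $L^\infty$. One therefore looks for a solution on an event of high probability, on which $\rho$ stays close to a positive solution of the noise-free equation. The question is how small $\ep$ may be for given $N$.

The first answer was given in \cite{CSZ19}, for $d=1$, $U=0$ and $N\ep^\theta\ge1$ with $\theta>7$. Interactions were added in \cite{CSZ20}. To our knowledge, the best result to date is that of \cite{CSZ21}, which covers all dimensions for $\theta>2d$. It is explained there that $2d$ is optimal for bounds in the Sobolev spaces $H^s$, $s>d/2$. The macroscopic limit for $\theta\le2d$ and the long-time behaviour are listed there as open.

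More is known for overdamped models, which are parabolic; see for instance \cite{FG} for well-posedness. Exponential bounds on negative densities were proved for discretisations in \cite{CF}, and for a spectral regularisation in \cite{DDP}, where the ratio $N\ep^d/\log(1/\ep)$ already appears. In those two works the solution has no frequencies beyond the regularisation scale. This is not so for \eqref{eq:model}, where the multiplication by $\sqrt\rho$ comes after the smoothing.

In this paper we determine the scaling for \eqref{eq:model}, up to a constant factor. The relevant parameter is
\[
K:=N\ep^d,
\]
which is proportional to the mean number of particles in a cell of side $\ep$.

\subsection{The small-noise argument and its refinement}

The following count serves as motivation only. The noise produces pointwise fluctuations of variance $1/K$, and there are about $\ep^{-d-1}$ space-time cells of side $\ep$. Positivity should thus persist when $K\gg\log(1/\ep)$. The squared $H^s$-norm of the same fluctuations is of order $\ep^{-2s}/K$, which explains the restriction $\theta>2d$. We avoid this loss in three steps.

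\emph{Step 1.} We let the data depend on a variable $x$, and the noise on a second variable $y$. The resulting equation is stationary in $y$, so a global energy estimate bounds the second moment on each single cell. Doubling variables in this way is classical in nonlinear geometric optics \cite{JMR}. Stationarity is used for stochastic wave equations in high dimensions in \cite{CD}.

\emph{Step 2.} We control the square root in a uniformly local Sobolev norm \cite{Kato} at scale $\ep$. The wave group is never estimated in this norm.

\emph{Step 3.} We turn the second moment on a cell into a Gaussian tail. An event of probability $p$ becomes likely after a shift of the noise with energy $2\log(1/p)$. The effect of the shift is estimated in a global Hilbert norm, which dominates the local one. This is a stopped version of the Girsanov coupling behind transportation inequalities \cite{Follmer,Marton,DGW}; see \cite{KS,LW} for stochastic heat and wave equations.

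For the converse, we add a small drift which drives the density below zero at a randomly chosen point, and we show that it hardly changes the law of the noise. The second-moment argument for this last fact comes from signal detection \cite{IS}.

\subsection{Summary of the paper and main results}

Section~\ref{s:not} contains the notation and Assumption~(D). The latter says that the data lie in $H^s$ for some $s>d/2$, and that the noise-free solution $Z=(\bar\rho,\bar\jmath)$ satisfies $\bar\rho\ge\rho_->0$ on $[0,T]$. We also recall there that \eqref{eq:model} has a unique maximal mild solution $X=(\rho,j)$ with positive density. Its lifetime is denoted by $\tau^*$.

\emph{Existence above the threshold.} Our main result is proved in Section~\ref{s:ex}.

\begin{theorem}[High-probability existence and uniqueness]\label{thm:main}
Let $d\ge1$, and let Assumption~(D) hold. There exist $a_0\in(0,\rho_-/2]$ and $c,C>0$ such that, for all $N\ge1$, $\ep\in(0,1]$ and $a\in(0,a_0]$,
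\begin{equation}\label{eq:main}
\PP\Big(\tau^*>T\ \text{ and }\ \sup_{t\le T}\|X(t)-Z(t)\|_{\infty}\le a\Big)\ge1-C\ep^{-d-1}\exp\big(-c\,a^2N\ep^d\big).
\end{equation}
In particular, let $N\ep^d\ge C_1\log(1/\ep)$ with $C_1:=(d+2)/(ca_0^2)$. Then, with probability at least $1-C\ep$, the unique mild solution of \eqref{eq:model} exists on $[0,T]$ and satisfies $\rho\ge\rho_-/2$.
\end{theorem}

If $N\ep^\theta\ge1$ for some $\theta>d$, the probability of failure is at most $CN^{(d+1)/\theta}\exp(-ca^2N^{1-d/\theta})$. This improves the existence theorems of \cite{CSZ19,CSZ21} without asking more of the data. It also identifies the macroscopic limit for $d<\theta\le2d$. Indeed, if $\ep\to0$ and $K/\log(1/\ep)\to\infty$, then $X\to Z$ uniformly, in probability, at rate $(\log(1/\ep)/K)^{1/2}$.

\begin{theorem}[Exponentially long lifetime]\label{thm:long}
Let $V=U=0$, and let Assumption~(D) hold for all $T$ with the same $\rho_-$. This is the case if $X_0$ is close in $H^s$ to a positive constant density at rest. Then \eqref{eq:main} holds for all $T>0$, with $C$ replaced by $C(1+T)$ and with $a_0,c,C$ independent of $T$. In particular, if $N\ep^d\ge2C_1\log(1/\ep)$, then
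\[
\PP\big(\tau^*>\exp(ca_0^2N\ep^d/2)\big)\ge1-2C\ep .
\]
\end{theorem}

\emph{Loss of positivity below the threshold.} In Section~\ref{s:loss} we show that neither the exponent $d$ nor the logarithm can be improved.

\begin{theorem}[Sharpness of the scaling]\label{thm:loss}
Let $d\ge1$, let Assumption~(D) hold with $U=0$, and let $\alpha\in(0,1)$. There exists $c_1>0$ such that $\PP(\tau^*>T)\to0$ as $\ep\to0$, uniformly over all $N$ with
\[
\ep^\alpha\le N\ep^d\le c_1\log(1/\ep).
\]
\end{theorem}

For the one-dimensional model of \cite{CSZ19} with $N\ep^\theta=1$ and $\theta>0$, the probability that a positive solution exists on $[0,T]$ therefore tends to one if $\theta>1$, and to zero if $\theta\le1$. Appendix~\ref{app} contains two auxiliary estimates.

\section{Basic notation and assumptions}\label{s:not}

\subsection{Basic notation}

We give $\T^d=(\mathbb R/2\pi\mathbb Z)^d$ the Lebesgue measure of total mass one. In \eqref{eq:model}, the coefficient $\sigma^2/(2\gamma)$ of $\nabla\rho$ in \cite{CSZ19} has been set to one by rescaling time and momentum. These normalisations only change $\gamma,\sigma,V,U$ by constant factors, and we assume no relation between $\gamma$ and $\sigma$.

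We write $e_k(x)=e^{ik\cdot x}$, $\hat f_k=\int f\,\overline{e_k}$ and $\langle k\rangle=(1+|k|^2)^{1/2}$. The $L^p$-norm is $\|\cdot\|_p$, the $L^2$-inner product is $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. Constants $c,C$ may change from line to line. They may depend on the data, but not on $N$ or $\ep\in(0,1]$.

For $s>d/2$, we set $\cW^s:=[H^s(\T^d)]^{1+d}$. The space $H^s$ is an algebra, and
\[
\sum_k|\hat f_k|\le C\|f\|_{H^s},\qquad\|fe_l\|_{H^s}\le C\langle l\rangle^s\|f\|_{H^s}.
\]
For $g\in C^\infty(\mathbb R)$, the map $f\mapsto g(f)$ is Lipschitz on bounded subsets of $H^s$; see \cite[Section 2.8]{BCD}.

\subsection{Assumptions on the data and the noise}

\begin{assumD}
We have $s>d/2$, $\nabla V\in[H^s]^d$ and $\nabla U\in[L^1]^d$, and the initial condition $X_0=(\rho_0,j_0)\in\cW^s$ is deterministic. Equation~\eqref{eq:model} without noise has a mild solution $Z=(\bar\rho,\bar\jmath)\in C([0,T];\cW^s)$ with $Z(0)=X_0$ and $0<\rho_-\le\bar\rho\le\rho_+$.
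\end{assumD}

If $\min\rho_0>0$, the last requirement holds for small $T$, by the contraction principle.

As in \cite{CSZ19,CSZ21}, we take $P_\ep f=p_\ep*f$, where $p_\ep$ is the probability density proportional to $\exp(-\ep^{-2}\sum_i\sin^2(x_i/2))$. We use only the following properties of its Fourier coefficients $\lambda_k$, proved in Lemma~\ref{lem:mises}. For some $c_*>0$ and all $n\in\mathbb N$,
\begin{equation}\label{eq:lambda}
0\le\lambda_k\le\min\{1,C_n\langle\ep k\rangle^{-n}\},\qquad\lambda_k\ge\tfrac12\ \text{ for }|k|\le c_*/\ep .
\end{equation}
In particular, $\sum_k\lambda_k\langle\ep k\rangle^n\le C_n\ep^{-d}$. We realise $\xi$ as the time derivative of a cylindrical Wiener process $W$ on $L^2(\T^d;\mathbb R^d)$, with its augmented natural filtration $(\mathcal F_t)$.

\subsection{Mild solutions up to a random time}\label{ss:max}

We write \eqref{eq:model} as $\mathrm dX=(AX+F(X))\dd t+B_N(X)\dd W$, where
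\begin{gather*}
AX=(-\nabla\cdot j,\,-\nabla\rho-\gamma j),\qquad F(X)=(0,\,-\rho(\nabla V+\nabla U*\rho)),\\
B_N(X)g=\sigma N^{-1/2}\big(0,\,\sqrt\rho\,P_\ep^{1/2}g\big).
\end{gather*}
On the $k$th Fourier coefficient, $A$ acts by the matrix $A_k(u,v)=(-ik\cdot v,\,-iku-\gamma v)$. This is a skew-Hermitian matrix minus $\gamma$ times an orthogonal projection. Hence
\begin{equation}\label{eq:group}
|e^{tA_k}|\le1,\qquad|e^{-tA_k}|\le e^{\gamma t}\qquad(t\ge0),
\end{equation}
and $A$ generates a $C_0$-group $S$ on $\cW^s$. Let $\mathcal O:=\{X\in\cW^s:\min\rho>0\}$. A \emph{mild solution} up to a stopping time is a continuous adapted $\mathcal O$-valued process which satisfies, up to that time,
\[
S(-t)X(t)=X_0+\int_0^tS(-r)F(X(r))\dd r+\int_0^tS(-r)B_N(X(r))\dd W(r).
\]

Fix $N$ and $\ep$. On $\mathcal O_n:=\{\|X\|_{\cW^s}<n,\ \min\rho>1/n\}$, the maps $F$ and $B_N$ agree with globally Lipschitz maps into $\cW^s$ and into the Hilbert--Schmidt operators, respectively. To see this, smooth the square root below $1/n$ and retract onto a ball. Equations with such coefficients have unique continuous mild solutions \cite[Theorem 7.2]{DZ}. Patching these together gives a unique solution $X$ on $[0,\tau^*)$, where $\tau^*=\lim_n\tau_n$ and $\tau_n$ is the exit time from $\mathcal O_n$.

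A compact subset of $\mathcal O$ lies in some $\mathcal O_n$. Therefore, any mild solution on a closed bounded interval $[0,\tau]$ coincides with $X$ there, and $\tau<\tau^*$.

\section{Mild solutions above the threshold}\label{s:ex}

Subsections~\ref{ss:double} and~\ref{ss:coef} set up an equation in two space variables whose restriction to the diagonal gives $X-Z$. We bound local second moments in Subsection~\ref{ss:mom} and exit probabilities in Subsection~\ref{ss:exit}. Theorems~\ref{thm:main} and~\ref{thm:long} are proved in Subsection~\ref{ss:main}.

\subsection{Doubling the space variable}\label{ss:double}

Fix an integer $m>s+d/2$, and note that $m>d$. Let $\cH:=H^m(\T^d_y;H^s(\T^d_x))$. For $z\in\T^d$ and $q\in\{1,2,3\}$, set
\[
\|f\|_{z,q}^2:=\ep^{-d}\sum_{|\nu|\le m}\int_{|y-z|<q\ep}\|(\ep\partial_y)^\nu f(\cdot,y)\|_{H^s}^2\dd y,\qquad\|f\|_{\ul}:=\sup_z\|f\|_{z,1}.
\]
The Hilbert norm $\|f\|_\cH$ is given by the first expression with the integral taken over all of $\T^d$. We use the same symbols for vector-valued functions. By Fubini's theorem,
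\begin{equation}\label{eq:fubini}
\int_{\T^d}\|f\|_{z,q}^2\dd z=C(d,q)\,\ep^d\,\|f\|_\cH^2 .
\end{equation}
If $f$ depends on $x$ only, then $\|f\|_\ul=C(d)\|f\|_{H^s}$. Finally, we define
\[
(\cR f)(x):=f(x,x),\qquad(\nabla U\star f)(x,y):=\int\nabla U(z)f(x-z,y-z)\dd z .
\]

\begin{lemma}\label{lem:alg}
There is a constant $C_0\ge1$, independent of $\ep$, such that the following hold.
\begin{enumerate}
\item $\|f\|_\ul\le\|f\|_\cH\le C_0\ep^{-d/2}\|f\|_\ul$ and $\sup|f|\le C_0\|f\|_\ul$.
\item $\|fg\|_\ul\le C_0\|f\|_\ul\|g\|_\ul$ and $\|fg\|_\cH\le C_0\|f\|_\ul\|g\|_\cH$.
\item The map $f\mapsto\nabla U\star f$ has norm at most $\|\nabla U\|_1$, both for $\|\cdot\|_\cH$ and for $\|\cdot\|_\ul$.
\item For fixed $\ep$, the map $\cR\colon\cH\to H^s$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $y=z+\ep y'$ turns $\|\cdot\|_{z,1}$ into a fixed multiple of the norm of $H^m(\{|y'|<1\};H^s)$. Since $m/2>d/2$, the Sobolev embedding bounds the derivatives of order at most $m/2$ in $L^\infty(\{|y'|<1\};H^s)$. The vector-valued embedding follows from the scalar one by testing with unit vectors of $H^s$. This gives $\sup|f|\le C\|f\|_\ul$.

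In each term of the Leibniz formula, one factor carries at most $m/2$ derivatives. As $H^s$ is an algebra, we obtain $\|fg\|_{z,1}\le C\|f\|_{z,1}\|g\|_{z,1}$. Together with \eqref{eq:fubini}, this proves Statements~1 and~2. Statement~3 follows from Minkowski's inequality, since both norms are translation invariant.

For Statement~4, write $f=\sum_lf_l(x)e_l(y)$. Then $\|\cR f\|_{H^s}\le C\sum_l\langle l\rangle^s\|f_l\|_{H^s}$. We conclude by the Cauchy--Schwarz inequality, as $m-s>d/2$.
\end{proof}

Let $\bA$ be the operator $A$ with $\nabla$ replaced by $\nabla_x+\nabla_y$. It acts on the mode $e_k(x)e_l(y)$ by the matrix $A_{k+l}$. The norm of $\cH$ is a weighted $\ell^2$-norm of Fourier coefficients. Hence $\bA$ generates a $C_0$-group $\bS$ on $\cH^{1+d}$ which obeys the bounds \eqref{eq:group}. Moreover, $\cR\bS(t)=S(t)\cR$.

\subsection{Lipschitz bounds for the coefficients}\label{ss:coef}

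We regard $\bar\rho$, $\nabla V$ and $\nabla U*\bar\rho$ as functions of $x$. For $\bY=(\bu,\bv)\in\cH^{1+d}$ and $g\in L^2(\T^d;\mathbb R^d)$, we define
\begin{align*}
\bF(t,\bY)&:=\big(0,\,-\bu\,(\nabla V+\nabla U*\bar\rho(t))-(\bar\rho(t)+\bu)\,\nabla U\star\bu\big),\\
\bB(t,\bY)g&:=\sigma N^{-1/2}\big(0,\,\sqrt{\bar\rho(t,x)+\bu(x,y)}\;(P_\ep^{1/2}g)(y)\big).
\end{align*}
We omit the argument $t$ from now on. By construction,
\begin{equation}\label{eq:restr}
\cR\bF(\bY)=F(Z+\cR\bY)-F(Z),\qquad\cR\bB(\bY)=B_N(Z+\cR\bY).
\end{equation}

\begin{lemma}\label{lem:coef}
There is $a_1>0$ with $C_0a_1\le\rho_-/2$ such that, whenever $\|\bY\|_\ul,\|\bY'\|_\ul\le a_1$,
\begin{gather}
\|\bF(\bY)-\bF(\bY')\|_\cH\le C\|\bY-\bY'\|_\cH,\qquad\|\bB(\bY)-\bB(\bY')\|_\HS^2\le\frac CK\|\bY-\bY'\|_\cH^2,\label{eq:lip}\\
\|\bB(\bY)\|_\HS^2\le\frac{C\ep^{-d}}K,\qquad\|\bB(\bY)g\|_\cH^2\le\frac CK\|g\|_2^2.\label{eq:size}
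\end{gather}
The constants depend on $Z$ only through $\rho_-$ and $\sup_t\|\bar\rho(t)\|_{H^s}$.
\end{lemma}

\begin{proof}
The bound for $\bF$ follows from Statements~2 and~3 of Lemma~\ref{lem:alg}.

The functions $\sqrt{\bar\rho}$ and $1/\bar\rho$ are bounded in $H^s$. Choose $a_1$ so that $C_0a_1\le\rho_-/2$ and $C_0^2a_1\sup_t\|1/\bar\rho\|_\ul\le1/2$. Then $f:=\bu/\bar\rho$ and $f':=\bu'/\bar\rho$ have uniformly local norm at most $1/(2C_0)$. Lemma~\ref{lem:alg} gives
\[
\|f^n\|_\ul\le2^{-n},\qquad\|f^n-f'^n\|_\cH\le n2^{1-n}\|f-f'\|_\cH\qquad(n\ge1).
\]
Summing the series $\sqrt{\bar\rho+\bu}=\sqrt{\bar\rho}\sum_n\binom{1/2}nf^n$, we find
\begin{equation}\label{eq:sqrt}
\|\sqrt{\bar\rho+\bu}\|_\ul\le C,\qquad\|\sqrt{\bar\rho+\bu}-\sqrt{\bar\rho+\bu'}\|_\cH\le C\|\bu-\bu'\|_\cH .
\end{equation}

For any $f\in\cH$, the Leibniz formula and \eqref{eq:lambda} give
\[
\sum_l\lambda_l\|f\,e_l(y)\|_\cH^2\le C\sum_l\lambda_l\langle\ep l\rangle^{2m}\|f\|_\cH^2\le C\ep^{-d}\|f\|_\cH^2 .
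\]
With \eqref{eq:sqrt} and Statement~1 of Lemma~\ref{lem:alg}, this proves both Hilbert--Schmidt bounds. Finally,
\[
\|P_\ep^{1/2}g\|_\cH^2\le C\ep^{-d}\sum_l\lambda_l\langle\ep l\rangle^{2m}|\hat g_l|^2\le C\ep^{-d}\|g\|_2^2 .
\]
The last bound in \eqref{eq:size} follows from this, \eqref{eq:sqrt} and Statement~2 of Lemma~\ref{lem:alg}.
\end{proof}

Let $\Pi\bY:=\min\{1,a_1/\|\bY\|_\ul\}\bY$. We consider the truncated equation
\begin{equation}\label{eq:lift}
\mathrm d\bY=(\bA\bY+\bF(\Pi\bY))\dd t+\bB(\Pi\bY)\dd W,\qquad\bY(0)=0 .
\end{equation}
For fixed $\ep$ the norms $\|\cdot\|_\ul$ and $\|\cdot\|_\cH$ are equivalent, so the coefficients are globally Lipschitz. Thus \eqref{eq:lift} has a unique continuous mild solution on $[0,T]$, with $\E\sup_t\|\bY\|_\cH^2<\infty$. It is the limit of Picard iterates, so its law is the same for every driving cylindrical Wiener process.

The group $\bS$ and the maps $\bF$ and $\Pi$ commute with translations in $y$. A $y$-translate of $\bY$ therefore solves \eqref{eq:lift} with the translated noise, which is again a cylindrical Wiener process. We conclude that \emph{the law of $\bY$ is invariant under translations in $y$}.

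\subsection{Local moment estimates}\label{ss:mom}

Let $\Psi$ be the mild solution of $\mathrm d\Psi=(\bA\Psi+f)\dd t+\Phi\dd W$ with $\Psi(0)=0$, where $f$ and $\Phi$ are square integrable. Applying It\^o's formula to each Fourier coefficient and summing, we get, for bounded stopping times $\vartheta$,
\begin{equation}\label{eq:energy}
\E\|\Psi(\vartheta)\|_\cH^2\le\E\int_0^\vartheta\big(2\langle\Psi,f\rangle_\cH+\|\Phi\|_\HS^2\big)\dd t .
\end{equation}
Since $\|\bF(\Pi\bY)\|_\cH\le C\|\bY\|_\cH$, the bound \eqref{eq:size} and Gronwall's lemma yield
\begin{equation}\label{eq:global}
\sup_{t\le T}\E\|\bY(t)\|_\cH^2\le C\ep^{-d}/K .
\end{equation}
Stationarity spreads this bound evenly over the cells.

\begin{prop}\label{p:local}
For every $z\in\T^d$ and every interval $I=[t_1,t_2]\subset[0,T]$ of length at most $\ep$, we have $\E\sup_{t\in I}\|\bY(t)\|_{z,2}^2\le C/K$.
\end{prop}

\begin{proof}
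Let $\phi$ be smooth, equal to one on $\{|y|\le2\}$, and supported in $\{|y|<3\}$. Set $\phi_z(y):=\phi((y-z)/\ep)$. We have $\phi_z\bA\bY=\bA(\phi_z\bY)+\mathbf C_z\bY$, where $\mathbf C_z\bY:=(\nabla\phi_z\cdot\bv,\,\bu\nabla\phi_z)$. For all $f\in\cH^{1+d}$,
\begin{equation}\label{eq:cut}
\|\phi_zf\|_\cH+\ep\|\mathbf C_zf\|_\cH\le C\|f\|_{z,3}.
\end{equation}
Mild and distributional solutions coincide, as one sees on Fourier coefficients. Hence, for $t\in I$,
\begin{align*}
\bS(t_1-t)\phi_z\bY(t)=\phi_z\bY(t_1)&+\int_{t_1}^t\bS(t_1-r)\big(\mathbf C_z\bY+\phi_z\bF(\Pi\bY)\big)\dd r\\
&+\int_{t_1}^t\bS(t_1-r)\phi_z\bB(\Pi\bY)\dd W .
\end{align*}
We use \eqref{eq:group}, \eqref{eq:cut} and Doob's inequality, and then integrate in $z$ by means of \eqref{eq:fubini}. Since $|I|\le\ep$, we obtain
\[
\int_{\T^d}\E\sup_{t\in I}\|\bY(t)\|_{z,2}^2\dd z\le C\ep^d\sup_{t\in I}\E\big(\|\bY(t)\|_\cH^2+\|\bB(\Pi\bY(t))\|_\HS^2\big)\le\frac CK,
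\]
by \eqref{eq:size} and \eqref{eq:global}. The integrand on the left does not depend on $z$, by stationarity.
\end{proof}

\subsection{Small-noise regime analysis}\label{ss:exit}

The next lemma is a form of F\"ollmer's entropy formula \cite{Follmer}; see also \cite{DGW}.

\begin{lemma}\label{lem:follmer}
Let $E\in\mathcal F_T$ have probability $p>0$. There exist a probability measure $\QQ$ equivalent to $\PP$ and a predictable $L^2$-valued process $\beta$ such that $\tilde W:=W-\int_0^\cdot\beta\dd t$ is a cylindrical Wiener process on $[0,T]$ under $\QQ$, and
\[
\QQ(E)\ge\tfrac12,\qquad\E_\QQ\int_0^T\|\beta\|_2^2\dd t\le2\log(1/p).
\]
\end{lemma}

\begin{proof}
Let $\QQ$ have density $L:=\frac12+\frac1{2p}\mathbf 1_E$, so that $\QQ(E)\ge\frac12$. The martingale $L_t:=\E[L|\mathcal F_t]$ takes values in $[\frac12,\frac1p]$. By martingale representation, $\mathrm dL_t=L_t\langle\beta,\mathrm dW\rangle$ with $\E\int_0^T\|\beta\|_2^2\dd t<\infty$. The same expectation is finite under $\QQ$, because $L$ is bounded. Girsanov's theorem shows that $\tilde W$ is a cylindrical Wiener process under $\QQ$. Finally,
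\[
\log L=\int_0^T\langle\beta,\mathrm d\tilde W\rangle+\frac12\int_0^T\|\beta\|_2^2\dd t .
\]
We take the $\QQ$-expectation and use $L\le1/p$.
\end{proof}

\begin{prop}\label{p:exit}
Let $0<a\le a_1/2$ and $\tau:=\inf\{t\le T:\|\bY(t)\|_\ul\ge a\}$, with $\inf\emptyset=\infty$. Then
\[
\PP(\tau\le T)\le C(1+T)\,\ep^{-d-1}\exp(-ca^2K).
\]
\end{prop}

\begin{proof}
For any fixed $K_0$, the claim is trivial for $K\le K_0$ after enlarging $C$. We may thus assume that $K\ge1$.

\emph{Step 1: Reduction to one cell.} Cover $[0,T]$ by at most $(1+T)/\ep$ intervals $I$ of length at most $\ep$. Choose at most $C\ep^{-d}$ points $z$ such that every ball of radius $\ep$ lies in one of the balls $\{|y-z|<2\ep\}$. Then $\{\tau\le T\}$ is contained in the union of the events
\[
E=E_{I,z}:=\{\tau\in I,\ \|\bY(\tau)\|_{z,2}\ge a\}.
\]
Fix one of them, with $p:=\PP(E)>0$. It suffices to show that $p\le\exp(1-ca^2K)$.

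\emph{Step 2: Coupling.} Take $\QQ$, $\beta$ and $\tilde W$ from Lemma~\ref{lem:follmer}. Let $\tilde\bY$ solve \eqref{eq:lift} under $\QQ$, with $\tilde W$ in place of $W$. Its law under $\QQ$ is that of $\bY$ under $\PP$. Set
\[
\bD:=\bY-\tilde\bY,\qquad\zeta:=\inf\{t\le T:\|\bD(t)\|_\cH\ge a/2\},\qquad\vartheta:=\tau\wedge\zeta\wedge T.
\]
Up to time $\vartheta$ we have $\|\bY\|_\ul\le a$ and $\|\tilde\bY\|_\ul\le3a/2\le a_1$. Hence $\Pi$ acts on neither process, and
\begin{equation}\label{eq:D}
\mathrm d\bD=\big(\bA\bD+\bF(\bY)-\bF(\tilde\bY)+\bB(\bY)\beta\big)\dd t+\big(\bB(\bY)-\bB(\tilde\bY)\big)\dd\tilde W .
\end{equation}
By \eqref{eq:energy} and Lemma~\ref{lem:coef},
\[
\E_\QQ\|\bD(t\wedge\vartheta)\|_\cH^2\le C\int_0^t\E_\QQ\|\bD(r\wedge\vartheta)\|_\cH^2\dd r+\frac CK\,\E_\QQ\int_0^T\|\beta\|_2^2\dd r .
\]
Gronwall's lemma gives
\begin{equation}\label{eq:couple}
\E_\QQ\|\bD(\vartheta)\|_\cH^2\le\frac CK\log(1/p).
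\end{equation}

\emph{Step 3: Conclusion.} On $E$ there are two possibilities. If $\zeta\le\tau$, then $\|\bD(\vartheta)\|_\cH=a/2$. If $\zeta>\tau$, then $\|\bD(\tau)\|_{z,2}\le\|\bD(\tau)\|_\cH<a/2$, so that $\|\tilde\bY(\tau)\|_{z,2}\ge a/2$. Since $\QQ(E)\ge1/2$, the bound \eqref{eq:couple} and Proposition~\ref{p:local} imply
\[
\frac{a^2}8\le\E_\QQ\|\bD(\vartheta)\|_\cH^2+\E_\QQ\sup_{t\in I}\|\tilde\bY(t)\|_{z,2}^2\le\frac CK\big(1+\log(1/p)\big).
\]
This is the required bound on $p$.
\end{proof}

\subsection{Main existence and uniqueness results}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $a_0:=a_1/2$, and let $\tau$ be the stopping time of Proposition~\ref{p:exit} for the level $a/C_0$. On $[0,\tau\wedge T]$ we have $\Pi\bY=\bY$ and $\|\cR\bY\|_\infty\le a\le\rho_-/2$.

We apply the bounded operator $\cR$ to the mild form of \eqref{eq:lift}, and use $\cR\bS=S\cR$ and \eqref{eq:restr}. This shows that $Z+\cR\bY$ is an $\mathcal O$-valued mild solution of \eqref{eq:model} on $[0,\tau\wedge T]$. By Subsection~\ref{ss:max}, it equals $X$ there, and $\tau^*>\tau\wedge T$. The event in \eqref{eq:main} therefore contains $\{\tau>T\}$, and Proposition~\ref{p:exit} concludes the proof.
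\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Now $\bF=0$ and $\|Z(t)\|_{\cW^s}\le\|X_0\|_{\cW^s}$, so the constants of Lemma~\ref{lem:coef} do not depend on $T$. The only other constants depending on $T$ are those in \eqref{eq:global} and \eqref{eq:couple}. We make them uniform by the standard device of adding a cross term to the energy.

For $k\ne0$, set $\mathfrak q_k(u,v):=|k|^{-2}\operatorname{Re}(iku\cdot\bar v)$, and set $\mathfrak q_0:=0$. Then $|\mathfrak q_k|\le|u||v|$. Along the flow of $A_k$ with $k\ne0$,
\[
\frac{\mathrm d}{\mathrm dt}\big(|u|^2+|v|^2\big)=-2\gamma|v|^2,\qquad\frac{\mathrm d}{\mathrm dt}\mathfrak q_k=\frac{|k\cdot v|^2}{|k|^2}-|u|^2-\gamma\mathfrak q_k .
\]
For small $\delta>0$, the form $|u|^2+|v|^2+\delta\mathfrak q_k$ is thus equivalent to $|u|^2+|v|^2$, and decays at a rate $\omega>0$, uniformly in $k$. This also holds for $k=0$ on the subspace $u=0$.

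Let $\cH_0\subset\cH^{1+d}$ be the closed subspace on which $\hat\bu_{k,l}=0$ whenever $k+l=0$. It is invariant under $\bS$ and contains the range of $\bB$, so it contains $\bY$ and $\bD$. Using the above form with $\mathfrak q_{k+l}$ on the mode $(k,l)$, we obtain a Hilbert norm $\|\cdot\|_*$ on $\cH_0$, equivalent to $\|\cdot\|_\cH$ uniformly in $\ep$. In this norm, $\|\bS(t)\|\le e^{-\omega t/2}$, and \eqref{eq:energy} holds with the extra term $-\omega\|\Psi\|_*^2$ under the integral.

The It\^o isometry now gives \eqref{eq:global} uniformly in $T$. From \eqref{eq:D} and Young's inequality, we get
\[
\E_\QQ\|\bD(\vartheta)\|_*^2\le\E_\QQ\int_0^\vartheta\Big(\Big(\frac CK-\frac\omega2\Big)\|\bD\|_*^2+\frac CK\|\beta\|_2^2\Big)\dd t .
\]
For $K\ge K_0:=2C/\omega$, this is \eqref{eq:couple} with a constant independent of $T$. The rest of the proof is unchanged.
\end{proof}

\section{Loss of positivity below the threshold}\label{s:loss}

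We now prove Theorem~\ref{thm:loss}. Subsection~\ref{ss:drift} introduces the change of drift. In dimension $d\ge2$, the drift produces a wave which is small until it focuses (Subsection~\ref{ss:d2}). In dimension one, it produces two pulses which collide (Subsection~\ref{ss:d1}).

\subsection{A change of drift at a random point}\label{ss:drift}

Set $\ell:=\log(1/\ep)$ and $\eta:=(1-\alpha)/4$. In each case below we first fix $T_0\le\min\{T,1\}$ and $\mu>0$, depending only on the data, and then a small $\kappa>0$. We put $c_1:=\kappa T_0$ and $t_0:=K/(\kappa\ell)$. In the range of $N$ under consideration,
\begin{equation}\label{eq:t0}
t_0\le T_0,\qquad\frac{t_0}K=\frac1{\kappa\ell}\to0,\qquad\frac\ep{t_0}\le\kappa\ell\,\ep^{1-\alpha}\to0 .
\end{equation}
Let $G:=\{\tau_n>t_0\}$, with $\tau_n$ as in Subsection~\ref{ss:max}. It suffices to show that $\PP(G)=o(1)$. Here and below, $o(1)$ tends to zero with $\ep$, uniformly in $n$, in $N$, and in the point $x$ introduced below.

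Since $U=0$, the map $F$ is linear, and $A+F$ generates a group $S_V$. We set
\begin{gather*}
h(t):=\sqrt{\rho(t)}\,\mathbf 1_{\{t<\tau_n\}},\qquad\cN:=\sigma N^{-1/2}P_\ep^{1/2}W,\\
(u,v)(t):=\int_0^tS_V(t-r)\big(0,h(r)\dd\cN(r)\big).
\end{gather*}
For fixed $n$, the process $h$ is bounded in $H^s$. We have $(u,v)=X-Z$ up to time $\tau_n\wedge T$. Hence $h^2=(\bar\rho+u)\mathbf 1_{\{t<\tau_n\}}$, and $\int h^2\le\int\rho_0$ by conservation of mass.

\begin{lemma}\label{lem:mix}
Let $\mu_1>0$, and let $b\colon[0,t_0]\times\T^d\to\mathbb R^d$ be deterministic and continuous, with
\[
\hat b_k(t)=0\ \text{ for }|k|>c_*/\ep,\qquad|\hat b_k(t)|\le\mu_1\ep^d/t_0 .
\]
Set $b_x(t,y):=b(t,y-x)$. If $\kappa$ is small enough in terms of $\mu_1$, there are probability measures $\QQ_x=L_x\PP$, $x\in\T^d$, with the following properties.
\begin{enumerate}
\item Under $\QQ_x$, the process $\cN^x:=\cN-\int_0^\cdot b_x\dd t$ is a Wiener process on $[0,t_0]$ with the original covariance of $\cN$.
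\item $\E[L_xL_{x'}]=1+R(x-x')$, where $\|R\|_2\le\ell\,\ep^{d/2-\eta}$.
\item $\PP(G)=\int\QQ_x(G)\dd x+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:lambda}, we can define
\[
\beta_x:=\sigma^{-1}N^{1/2}P_\ep^{-1/2}b_x,\qquad L_x:=\exp\Big(\int_0^{t_0}\langle\beta_x,\mathrm dW\rangle-\frac12\int_0^{t_0}\|\beta_x\|_2^2\dd t\Big).
\]
Statement~1 is Girsanov's theorem. Next, $\E[L_xL_{x'}]=\exp R_0(x-x')$, where $R_0(x-x')=\int_0^{t_0}\langle\beta_x,\beta_{x'}\rangle\dd t$. The function $R_0$ has at most $C\ep^{-d}$ non-zero Fourier coefficients. Each is bounded by
\[
2\sigma^{-2}N\mu_1^2\ep^{2d}/t_0=2\sigma^{-2}\mu_1^2\kappa\,\ell\ep^d .
\]
For small $\kappa$ we thus have $\|R_0\|_\infty\le\eta\ell$ and $\|R_0\|_2\le\ell\ep^{d/2}$. Statement~2 follows from $|e^{R_0}-1|\le e^{|R_0|}|R_0|$. Finally, $\E|\int L_x\dd x-1|^2=\int R\le\|R\|_2=o(1)$, which gives Statement~3.
\end{proof}

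We write $\E_x$ for the expectation under $\QQ_x$.

\subsection{Several space dimensions}\label{ss:d2}

Let $\chi=\chi_1*\chi_1$, where $\chi_1\in C_c^\infty(\mathbb R^d)$ is real, even, of unit $L^2$-norm, and supported in $\{|\xi|<c_*/2\}$. Then $|\chi|\le\chi(0)=1$. By Poisson summation, $\varphi:=\sum_k\chi(\ep k)e_k$ is non-negative, and it has integral one.

Define the vector field $\Gamma(r)$ by requiring that $\langle\Gamma(r,x-\cdot),g\rangle$ be the first component of $\varphi*S(r)(0,g)$ at the point $x$. Lemma~\ref{lem:wave} gives $|\hat\Gamma_k|\le|\chi(\ep k)|$ and, for $0<r\le1$ and small $\ep$,
\begin{equation}\label{eq:Gamma}
\|\Gamma(r)\|_2\le C\ep^{-d/2},\qquad\|\Gamma(r)\|_\infty\le C\ep^{-d}\Big(\frac\ep r\Big)^{1/2},\qquad\frac{\ep^d}{t_0}\int_0^{t_0}\|\Gamma(r)\|_2^2\dd r\ge c_2,
\end{equation}
where $c_2>0$ does not depend on $T_0$, $\mu$ or $\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:loss} for $d\ge2$]
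Set $\Gamma_x(t,y):=\Gamma(t_0-t,x-y)$. We apply Lemma~\ref{lem:mix} with $\mu_1=\mu$ and $b_x:=-\mu t_0^{-1}\ep^d\,\Gamma_x$. We also define
\[
g_x:=t_0^{-1}\ep^d|\Gamma_x|^2,\qquad J_x:=\int_0^{t_0}\!\!\int|u|\,g_x\dd y\dd t .
\]

\emph{Step 1: The martingale part is small.} For a real test function $f$, let $\Gamma^f(r)$ be the second component of $S_V(r)^*(f,0)$, where the adjoint is taken in $L^2$. Then
\begin{equation}\label{eq:test}
\langle u(t),f\rangle=\int_0^t\langle h(r)\Gamma^f(t-r),b_x(r)\rangle\dd r+\cM^f_t,\qquad\cM^f_t:=\int_0^t\langle h(r)\Gamma^f(t-r),\mathrm d\cN^x\rangle .
\end{equation}
Consider the norm $\|f\|_\sharp:=\ep^{d/2}\|f\|_2+\ep^d\sum_k|\hat f_k|$. For this norm, $S(r)^*$ is a contraction. Multiplication by $\nabla V$ is bounded, since $\nabla V$ has summable Fourier coefficients. By Duhamel's formula, $\|\Gamma^f(r)\|_\sharp\le C\|f\|_\sharp$ for $r\le1$.

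Let $\Theta$ be the supremum of $\E_x|\langle u(t),f\rangle|$ over $t\le t_0$ and $\|f\|_\sharp\le1$. It is finite because $h$ is bounded. If $\|f\|_\sharp\le1$, then $\ep^d|\Gamma^f|^2$ has bounded $\sharp$-norm and bounded integral. As $h^2=(\bar\rho+u)\mathbf 1_{\{t<\tau_n\}}$, it follows that
\[
\ep^d\,\E_x\|h(r)\Gamma^f(t-r)\|_2^2\le C(1+\Theta).
\]
We have $\|b_x(r)\|_2\le C\mu\ep^{d/2}/t_0$ and $\lambda_k\le1$. So the first term in \eqref{eq:test} has absolute mean at most $C\mu(1+\Theta)^{1/2}$, and $\E_x|\cM^f_t|^2\le C(1+\Theta)t_0/K$. By \eqref{eq:t0}, $\Theta\le C(1+\Theta)^{1/2}$. Hence $\Theta\le C$, and
\begin{equation}\label{eq:mart}
\E_x|\cM^f_{t_0}|^2=o(1)\,\|f\|_\sharp^2 .
\end{equation}

\emph{Step 2: The drift lowers the density.} Take $f:=\varphi(x-\cdot)$, so that $\|f\|_\sharp\le C$. Duhamel's formula gives $\|\Gamma^f(t_0-t)-\Gamma_x(t)\|_2\le CT_0\ep^{-d/2}$. On $G$ we have $|h-\sqrt{\bar\rho}|^2\le|u|$. We write
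\[
h\,\Gamma^f\cdot\Gamma_x=\sqrt{\bar\rho}\,|\Gamma_x|^2+\sqrt{\bar\rho}\,(\Gamma^f-\Gamma_x)\cdot\Gamma_x+(h-\sqrt{\bar\rho})\,\Gamma^f\cdot\Gamma_x,
\]
and use \eqref{eq:Gamma} and the Cauchy--Schwarz inequality in \eqref{eq:test}. On $G$, this yields
\[
0\le\langle\rho(t_0),f\rangle\le\rho_+-\mu\big(c_2\sqrt{\rho_-}-CT_0-CJ_x^{1/2}\big)+\cM^f_{t_0},
\]
with $C$ independent of $T_0$, $\mu$ and $\kappa$. We fix $T_0$ so that $CT_0\le c_2\sqrt{\rho_-}/2$, and take $\mu:=2(\rho_++1)/(c_2\sqrt{\rho_-})$. Then $1\le CJ_x^{1/2}+\cM^f_{t_0}$ on $G$. By \eqref{eq:mart},
\begin{equation}\label{eq:QG}
\QQ_x(G)\le C(\E_xJ_x)^{1/2}+o(1).
\end{equation}

\emph{Step 3: Averaging over the focal point.} Let $\bar g(t,y):=\int L_x\,g_x(t,y)\dd x$. Then
\[
\int\E_xJ_x\dd x=\int_0^{t_0}\!\!\int\E\big[|u(t,y)|\,\bar g(t,y)\big]\dd y\dd t .
\]
Under $\PP$, the It\^o isometry and conservation of mass give
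\[
\E\|u(t)\|_2^2\le CN^{-1}t_0\sum_k\lambda_k\le Ct_0/K .
\]
Fix $(t,y)$ and put $r:=t_0-t$. By \eqref{eq:Gamma}, the function $x\mapsto g_x(t,y)$ has $L^1$-norm at most $C/t_0$, and $L^2$-norm at most $Ct_0^{-1}\ep^{-d/2}(\ep/r)^{1/2}$. Statement~2 of Lemma~\ref{lem:mix} implies
\[
\E\,\bar g(t,y)^2=\iint(1+R(x-x'))\,g_x\,g_{x'}\dd x\dd x'\le\frac C{t_0^2}\Big(1+\ell\ep^{-\eta}\Big(\frac\ep r\Big)^{1/2}\Big).
\]
The Cauchy--Schwarz inequality now gives
\[
\int\E_xJ_x\dd x\le C\Big(\frac{t_0}K\Big)^{1/2}\Big(1+\ell\ep^{-\eta}\Big(\frac\ep{t_0}\Big)^{1/2}\Big)^{1/2}=o(1),
\]
by \eqref{eq:t0} and the choice of $\eta$. With \eqref{eq:QG} and Statement~3 of Lemma~\ref{lem:mix}, we obtain $\PP(G)=o(1)$.
\end{proof}

\subsection{One space dimension}\label{ss:d1}

\begin{proof}[Proof of Theorem~\ref{thm:loss} for $d=1$]
Let $\Lambda:=(\gamma+\|V'\|_\infty)/2$ and $\mu:=\sqrt{8\rho_+}$. Choose $T_0$ so that $\Lambda T_0\le1/8$, and so that $\bar\rho$ varies by at most $\rho_-/8$ when each of its arguments varies by at most $T_0$.

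Let $M:=\lfloor c_*/\ep\rfloor$, and let $\psi:=M^{-1}\sum_{|k|<M}(1-|k|/M)e_k$ be the rescaled Fej\'er kernel. It satisfies $0\le\psi\le\psi(0)=1$ and $\int\psi=1/M$. The characteristics through $(t_0,x)$ are $y_\pm(t):=x\mp(t_0-t)$. We apply Lemma~\ref{lem:mix} with
\[
b_x:=\frac{2\mu}{t_0}(\psi_--\psi_+),\qquad\psi_\pm(t,y):=\psi(y-y_\pm(t)).
\]
The function $\psi_\pm$ is constant along lines of slope $\pm1$. Its integral over $[0,t_0]$ along any line of slope $\mp1$ is at most $C\ep$.

\emph{Step 1: Riemann invariants.} Set $w_\pm:=(u\pm v)/2$. Then
\[
\mathrm dw_\pm=(\mp\partial_yw_\pm+D_\pm)\dd t\pm\tfrac12h\dd\cN,\qquad D_\pm:=\mp\tfrac12(\gamma v+V'u),
\]
and $|D_\pm|\le\Lambda(|w_+|+|w_-|)$. We use the mild form with respect to the translation group, and the continuity of point evaluations on $H^s$. For each $z$, this gives
\begin{equation}\label{eq:char}
w_\pm(t,z\pm t)=\int_0^t\Big[D_\pm-\frac\mu{t_0}h\,(\psi_\pm-\psi_\mp)\Big](r,z\pm r)\dd r+\cM_\pm(t).
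\end{equation}
Here $\cM_\pm$ is a continuous $\QQ_x$-martingale with $\mathrm d\langle\cM_\pm\rangle\le CK^{-1}h(r,z\pm r)^2\dd r$.

\emph{Step 2: Each pulse stays on its own characteristic.} Let $m_\pm(t,y):=(\E_x|w_\pm(t,y)|^2)^{1/2}$. Let $m^*<\infty$ be the supremum of $m_\pm$ over $[0,t_0]\times\T$ and both signs. Then $\E_xh^2\le H^2:=\rho_++2m^*$ at every point. From \eqref{eq:char} and \eqref{eq:t0},
\begin{equation}\label{eq:m}
m_\pm(t,y)\le\Lambda\int_0^t(m_++m_-)\dd r+\mu H\psi_\pm(t,y)+o(1)H,
\end{equation}
where the integral is taken along the line of slope $\pm1$ through $(t,y)$. Hence $m^*\le m^*/4+(\mu+1)H$ for small $\ep$, and so $H\le C$.

Let $\delta\ge0$ be the least number such that $m_\pm\le2\mu H\psi_\pm+\delta$ for both signs. Inserting this bound in the right-hand side of \eqref{eq:m} gives $m_\pm\le2\mu H\psi_\pm+\delta/4+o(1)$. Therefore $\delta=o(1)$.

Now let $\cM_\pm$ be the martingales belonging to the characteristics $y_\pm$, and define
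\[
\mathcal E_\pm:=\frac1{t_0}\int_0^{t_0}(|w_\mp|+\psi_\mp)(r,y_\pm(r))\dd r+\sup_{t\le t_0}|\cM_\pm(t)| .
\]
By Doob's inequality and \eqref{eq:t0},
\[
\E_x\mathcal E_\pm\le C\big(\ep/t_0+\delta+(t_0/K)^{1/2}\big)=o(1).
\]

\emph{Step 3: Collision of the pulses.} We work on $G$ and along $y_+$, where $\psi_+=1$. Set $\varrho:=\bar\rho(t_0,x)$ and
\[
f(t):=w_+(t,y_+(t))+\frac{3\varrho\,t}{4t_0}.
\]
At times when $f>0$, we have $w_+>-3\varrho/4$ and $|w_+|\le f+3\varrho/4$. Since $\bar\rho\ge7\varrho/8$ along $y_+$, we also have $h^2\ge\varrho/8-|w_-|$ at such times. Hence $h\ge\sqrt{\varrho/8}-C|w_-|$, and by the choice of $\mu$,
\[
\mu h(1-\psi_-)\ge\varrho-C(|w_-|+\psi_-).
\]
By \eqref{eq:char}, the drift of $f$ at such times is at most
\[
\Lambda f+\frac\varrho{t_0}\Big(\frac34+\frac3{32}-1\Big)+\frac C{t_0}(|w_-|+\psi_-)\le\Lambda f+\frac C{t_0}(|w_-|+\psi_-).
\]
Recall that $f(0)=0$. If $f(t)>0$, we integrate from the last zero of $f$ before $t$, and find $f(t)\le\frac18\sup f+C\mathcal E_+$. Thus $\sup f\le C\mathcal E_+$, and in particular $w_+(t_0,x)\le-3\varrho/4+C\mathcal E_+$.

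The same argument along $y_-$ gives $w_-(t_0,x)\le-3\varrho/4+C\mathcal E_-$. On $G$, therefore,
\[
0<\rho(t_0,x)=\varrho+w_+(t_0,x)+w_-(t_0,x)\le-\frac{\rho_-}2+C(\mathcal E_++\mathcal E_-).
\]
Markov's inequality gives $\QQ_x(G)=o(1)$, and Lemma~\ref{lem:mix} gives $\PP(G)=o(1)$.
\end{proof}

\begin{rem}
The constants $C_1$ and $c_1$ in Theorems~\ref{thm:main} and~\ref{thm:loss} do not match, and we do not identify a critical value of $N\ep^d/\log(1/\ep)$. Theorem~\ref{thm:loss} does not treat $U\ne0$. Among the scalings $N\ep^\theta=1$ it covers $d-1<\theta\le d$. For $d\ge2$ and $\theta\le d-1$, the time $t_0$ is shorter than $\ep$, and our argument does not apply.
\end{rem}

\appendix
\section{Auxiliary tools}\label{app}

\begin{lemma}\label{lem:mises}
The Fourier coefficients of $p_\ep$ satisfy \eqref{eq:lambda}.
\end{lemma}

\begin{proof}
The kernel is a product of one-dimensional kernels, each proportional to $\exp(\cos x/(2\ep^2))$. Expanding the exponential shows that $\lambda_k\ge0$, and clearly $\lambda_k\le1$.

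On $[-\pi,\pi]$, the function $\phi(x):=\ep^{-2}\sin^2(x/2)$ satisfies
\[
\frac{x^2}{\pi^2\ep^2}\le\phi\le\frac{x^2}{4\ep^2},\qquad|\ep\phi'|\le\frac{|x|}\ep,\qquad|\ep^n\phi^{(n)}|\le1\quad(n\ge2).
\]
Hence $\int e^{-\phi}\ge c\ep$ and $|(\ep\partial)^ne^{-\phi}|\le C_n\langle x/\ep\rangle^ne^{-x^2/(\pi\ep)^2}$. It follows that $\|(\ep\partial)^\nu p_\ep\|_1\le C_\nu$ for every multi-index $\nu$, which gives the decay of $\lambda_k$. It also follows that $1-\lambda_k\le\frac12|k|^2\int|x|^2p_\ep\le C\ep^2|k|^2$, which gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $d\ge2$. The field $\Gamma$ of Subsection~\ref{ss:d2} satisfies $|\hat\Gamma_k|\le|\chi(\ep k)|$. The bounds \eqref{eq:Gamma} hold for $0<r\le1$ and $C\ep\le t_0\le1$, with $C$ large enough.
\end{lemma}

\begin{proof}
We have $\hat\Gamma_k(r)=-ik\,\varsigma_k(r)\chi(\ep k)$, where $\varsigma_k''+\gamma\varsigma_k'+|k|^2\varsigma_k=0$, $\varsigma_k(0)=0$ and $\varsigma_k'(0)=1$. By \eqref{eq:group}, $|k||\varsigma_k|\le1$. This gives the bound on $\hat\Gamma_k$ and the upper bound in $L^2$. The explicit solution shows that, for $r\le1$ and $k\ne0$,
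\begin{equation}\label{eq:sigma}
|k|\varsigma_k(r)=e^{-\gamma r/2}\sin(|k|r)+O(1/|k|).
\end{equation}

Choose $c'>0$ with $\chi\ge1/2$ on $\{|\xi|\le2c'\}$. There are at least $c\ep^{-d}$ modes with $c'\le\ep|k|\le2c'$. For each of them, \eqref{eq:sigma} gives
\[
\int_0^{t_0}|k|^2\varsigma_k^2\dd r\ge e^{-\gamma}t_0/2-O(\ep)\ge e^{-\gamma}t_0/4 .
\]
This proves the lower bound in \eqref{eq:Gamma}.

For the uniform bound, the error in \eqref{eq:sigma} contributes at most $C\sum_{0<|k|\le c_*/\ep}|k|^{-1}\le C\ep^{1-d}$. By Poisson summation, the main term contributes
\[
e^{-\gamma r/2}\ep^{-d}\sum_{n\in\mathbb Z^d}\Phi\Big(\frac r\ep,\frac{x+2\pi n}\ep\Big),\qquad\Phi(t,x):=-i\int_{\mathbb R^d}e^{ix\cdot\xi}\,\xi\,\frac{\sin(t|\xi|)}{|\xi|}\chi(\xi)\dd\xi .
\]
The function $\Phi$ solves the free wave equation on $\mathbb R^d$ with Schwartz data. The classical dispersive estimate (see \cite[Chapter 8]{BCD}) gives $|\Phi(t,x)|\le C(1+t)^{-(d-1)/2}$. Finite speed of propagation gives $|\Phi(t,x)|\le C\langle x\rangle^{-d-1}$ for $|x|\ge2t$.

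For $x\in[-\pi,\pi]^d$, the term $n=0$ is therefore at most $C\ep^{-d}(\ep/r)^{1/2}$. For $n\ne0$ we have $|x+2\pi n|\ge\pi|n|>2r$, so these terms add up to at most $C\ep$. Since $r\le1$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{CD} D. Conus and R. C. Dalang. The non-linear stochastic wave equation in high dimensions. \emph{Electron. J. Probab.} 13 (2008), 629--670.
\bibitem{CF} F. Cornalba and J. Fischer. The Dean--Kawasaki equation and the structure of density fluctuations in systems of diffusing particles. \emph{Arch. Ration. Mech. Anal.} 247 (2023), 76.
\bibitem{CS23} F. Cornalba and T. Shardlow. The regularised inertial Dean--Kawasaki equation: discontinuous Galerkin approximation and modelling for low-density regime. \emph{ESAIM Math. Model. Numer. Anal.} 57 (2023), 3061--3090.
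\bibitem{CSZ19} F. Cornalba, T. Shardlow and J. Zimmer. A regularized Dean--Kawasaki model: derivation and analysis. \emph{SIAM J. Math. Anal.} 51 (2019), 1137--1187. arXiv:1802.01716.
\bibitem{CSZ20} F. Cornalba, T. Shardlow and J. Zimmer. From weakly interacting particles to a regularised Dean--Kawasaki model. \emph{Nonlinearity} 33 (2020), 864--891.
\bibitem{CSZ21} F. Cornalba, T. Shardlow and J. Zimmer. Well-posedness for a regularised inertial Dean--Kawasaki model for slender particles in several space dimensions. \emph{J. Differential Equations} 284 (2021), 253--283. arXiv:2005.06014.
\bibitem{DDP} A. Damnjanovi\'c, A. Djurdjevac and N. Perkowski. On the role of positivity preservation for high order approximations of the Dean--Kawasaki equation. arXiv:2608.00838, 2026.
\bibitem{DZ} G. Da Prato and J. Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Second edition, Cambridge University Press, 2014.
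\bibitem{Dean} D. S. Dean. Langevin equation for the density of a system of interacting Langevin processes. \emph{J. Phys. A} 29 (1996), L613--L617.
\bibitem{DGW} H. Djellout, A. Guillin and L. Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.} 32 (2004), 2702--2732.
\bibitem{FG} B. Fehrman and B. Gess. Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise. \emph{Arch. Ration. Mech. Anal.} 248 (2024), 20.
\bibitem{Follmer} H. F\"ollmer. Time reversal on Wiener space. In \emph{Stochastic Processes -- Mathematics and Physics}, Lecture Notes in Math. 1158, Springer, 1986, 119--129.
\bibitem{IS} Yu. I. Ingster and I. A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{JMR} J.-L. Joly, G. M\'etivier and J. Rauch. Coherent and focusing multidimensional nonlinear geometric optics. \emph{Ann. Sci. \'Ecole Norm. Sup.} 28 (1995), 51--113.
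\bibitem{Kato} T. Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Ration. Mech. Anal.} 58 (1975), 181--205.
\bibitem{Kawasaki} K. Kawasaki. Stochastic model of slow dynamics in supercooled liquids and dense colloidal suspensions. \emph{Physica A} 208 (1994), 35--64.
\bibitem{KS} D. Khoshnevisan and A. Sarantsev. Talagrand concentration inequalities for stochastic partial differential equations. arXiv:1709.07098.
\bibitem{KLR} V. Konarovskyi, T. Lehmann and M.-K. von Renesse. Dean--Kawasaki dynamics: ill-posedness vs.\ triviality. \emph{Electron. Commun. Probab.} 24 (2019), no.~8.
\bibitem{LW} Y. Li and X. Wang. Transportation inequalities for stochastic wave equation. arXiv:1811.06385.
\bibitem{Marton} K. Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \emph{Ann. Probab.} 24 (1996), 857--866.
\end{thebibliography}

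\end{document}
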